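\documentclass[pra,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\f}{\mathbf{f}}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Exactness of Angular-Averaged Mean-Field States in Bose Gases of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the angular average of a mean-field state is an exact eigenstate of a single-mode Bose gas in zero magnetic field, for every integer spin $f$. Every nonzero average comes from an unmagnetized spinor. Above an explicit particle number, the average is an eigenstate if and only if the scattering lengths $a_F$ are a linear function of $F(F+1)$ on the pair channels that this spinor occupies. Otherwise its weight in every eigenspace stays bounded away from one as the particle number grows. The spin-1 polar and spin-2 cyclic states are thus the only cases in which averaging remains exact on an open set of scattering lengths. For spin 3 it is exact on precisely two hyperplanes, and we determine where on them it gives a ground state.
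\end{abstract}
\maketitle

{\it Introduction.--} The magnetic order of a spinor Bose-Einstein condensate is selected by the $s$-wave scattering lengths $a_F$ of its pair channels \cite{Kawaguchi2012,StamperKurn2013}. Mean-field (MF) theory gives ferromagnetic and polar phases for spin $f=1$ \cite{Ho1998,Ohmi1998}, an additional cyclic phase for $f=2$ \cite{Ciobanu2000,Koashi2000}, and many more phases for $f\ge3$ \cite{Diener2006,Santos2006,Barnett2006}. In a single spatial mode the many-body problem is solvable for $f=1,2$ \cite{Law1998,HoYip2000,Koashi2000}. For $f\ge3$, a solution by dynamical symmetry requires $f-2$ constraints on the scattering lengths \cite{VanIsacker2007,Uchino2008}.

A singlet ground state populates all sublevels equally and is therefore fragmented. For spin 1 and even particle number $N$, it equals the average of the polar MF state over all orientations \cite{Mueller2006}. Jen and Yip \cite{JenYip2015} showed that this picture fails for spin 2. The averaged uniaxial polar state first misses the exact eigenstates at $N=6$ for even $N$ and at $N=9$ for odd $N$. The averaged cyclic state, in contrast, is exact when $N$ is a multiple of three. Their analysis uses the spin-2 solution, and for $f\ge3$ they left the expectation that averaging fails at still smaller $N$.

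A general way of making such states exact is known from the interacting boson model of nuclei. If the interaction annihilates a condensate, apart from Casimir terms, then the angular-momentum projections of that condensate are eigenstates \cite{Kirson1985,Leviatan2011}. Ground spaces of frustration-free Hamiltonians of this kind have recently been described by algebraic geometry \cite{Lastres2026}. The inverse problem, of finding all two-body Hamiltonians with a prescribed eigenstate, has been solved for pair condensates \cite{Petrovich2025}.

Can an angular average be exact for any other reason? In this paper we prove that it cannot, once $N$ exceeds a threshold that depends only on $f$. The result covers every spinor and every set of scattering lengths, and it needs no solution of the Hamiltonian. We then show that an average which violates the resulting criterion does not approach an eigenstate at large $N$ either.

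{\it Spin-$f$ Bose gas.--} In the single-mode approximation and at zero field, the Hamiltonian is
\begin{equation}
\hat H=\sum_F g_F\hat H_F,\qquad \hat H_F=\frac12\sum_M\hat A^\dag_{FM}\hat A_{FM},
\end{equation}
where $F=0,2,\dots,2f$ and $g_F\propto a_F$. The operator $\hat A_{FM}=\sum\langle FM|fm;fm'\rangle\hat a_m\hat a_{m'}$ removes a pair of total spin $F$. Equivalently, $\hat H_F$ is the sum over all pairs of the projector $\hat P_F$ onto channel $F$.

On that channel $\f_1\cdot\f_2$ has the value $\lambda_F=F(F+1)/2-f(f+1)$. We write, uniquely,
\begin{equation}
g_F=c_0+c_1\lambda_F+\kappa_F,\qquad \kappa_{2f}=\kappa_{2f-2}=0 .
\end{equation}
The same parametrization is used in the Gross-Pitaevskii theory of Ref.~\cite{Wei2026}. With $\hat{\mathbf S}$ the total spin,
\begin{equation}
\hat H=E_N+\frac{c_1}{2}\hat{\mathbf S}^2+\hat{\mathcal K},\qquad \hat{\mathcal K}=\sum_{F\le 2f-4}\kappa_F\hat H_F ,\label{H}
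\end{equation}
where $E_N=c_0N(N-1)/2-c_1Nf(f+1)/2$. Only $\hat{\mathcal K}$ distinguishes between singlets.

{\it Angular-averaged mean-field states.--} Let $|\vp^N\rangle$ be the state of $N$ bosons in the spinor $\vp$. Its angular average is
\begin{equation}
|\Psi_N(\vp)\rangle=\int dU\,|(U\vp)^N\rangle=\hat\Pi|\vp^N\rangle ,
\end{equation}
where $U$ runs over rotations and $\hat\Pi$ projects onto singlets.

For a singlet $\Phi$, the overlap $\langle\Phi|\vp^N\rangle$ is a polynomial of degree $N$ in $\vp$. It is invariant under rotations, hence also under their complexification $G=SL(2,\mathbb C)$. Therefore $\Psi_N$ is constant on the closure of the orbit $G\vp$. If $\Psi_N\neq0$, this closure has a nonzero shortest vector, and stationarity of the length under $e^{tf_a}$ gives $\langle\f\rangle=0$ there. This is the standard argument of Kempf and Ness \cite{KempfNess}. We thus lose nothing by taking $\vp$ normalized and {\it unmagnetized}, as we do from now on.

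We call channel $F$ {\it occupied} if $\hat P_F(\vp\otimes\vp)\ne0$. The two highest channels are always occupied (Sec.~\ref{poly} of the Supplemental Material). The invariant polynomials have finitely many homogeneous generators, and we denote the largest degree in a minimal set by $d_f$. One has $d_2=3$ and $d_3=15$ \cite{GraceYoung}, and $d_f$ is bounded by a polynomial in $f$ \cite{Derksen2001}.

{\bf Theorem 1.} {\it Let $N\ge3d_f^2$ and $\Psi_N(\vp)\neq0$. Then $\Psi_N(\vp)$ is an eigenstate of $\hat H$ if and only if}
\begin{equation}
\kappa_F=0\quad\text{\it for every occupied channel }F,\label{crit}
\end{equation}
{\it that is, if and only if the points $(F(F+1),g_F)$ of the occupied channels lie on one straight line. In that case $\hat H\Psi_N=E_N\Psi_N$ for all $N$.}

Sufficiency is the mechanism of Refs.~\cite{Kirson1985,Leviatan2011}. Equation (\ref{crit}) says that the pair state
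\begin{equation}
\Delta=\sum_F\kappa_F\hat P_F(\vp\otimes\vp)
\end{equation}
vanishes. Then $\hat{\mathcal K}|\vp^N\rangle=0$, and $\hat{\mathcal K}$ commutes with $\hat\Pi$.

The new statement is necessity. The difficulty is that $\hat\Pi$ removes most of the Hilbert space, so $\hat{\mathcal K}|\vp^N\rangle$ could be nonzero and still average to a multiple of $\Psi_N$. Let $T$ be the complex span of $\vp$ and the Goldstone directions $f_a\vp$. In Sec.~\ref{local} we reduce the eigenvalue equation to two conditions on $\Delta$. The first says that the interaction never sends both particles of a condensate pair into $T^\perp$. The second controls the transfer of a single particle into $T^\perp$. In Sec.~\ref{solve} we turn these conditions into a differential equation for a rational function with poles at the Majorana points of $\vp$. Its residues are multiples of one constant with coefficients of equal sign, and they must sum to zero. This forces $\Delta=0$.

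{\it Higher spins.--} If $\vp$ occupies $n_\vp$ channels, Eq.~(\ref{crit}) imposes $n_\vp-2$ independent conditions on the scattering lengths. To bound $n_\vp$, note that $M_{ab}=\langle f_af_b\rangle$ is real and symmetric because $\langle\f\rangle=0$. In the state $\vp\otimes\vp$, the operator $\f_1\cdot\f_2$ therefore has mean zero and second moment ${\rm tr}M^2\ge f^2(f+1)^2/3$.

Let $F_0$ be the lowest occupied channel. The product $(f^2-\f_1\cdot\f_2)(\f_1\cdot\f_2-\lambda_{F_0})$ has a nonnegative expectation value, so $\lambda_{F_0}\le-(f+1)^2/3$. Hence
\begin{equation}
F_0(F_0+1)\le\tfrac23(f+1)(2f-1),\qquad F_0<2f/\sqrt3 .\label{F0}
\end{equation}
For $f\ge3$ this gives $F_0<2f-2$, so $n_\vp\ge3$. For $f=2$, having $n_\vp=2$ means that the singlet-pair amplitude vanishes, which defines the cyclic state. We conclude the following.

{\bf Corollary.} {\it If $f\ge3$ and $\kappa_0,\kappa_2,\dots,\kappa_{2f-4}$ are all nonzero, then no angular average of any spinor is an eigenstate for any $N\ge3d_f^2$. In this range of $N$, only the spin-1 polar and spin-2 cyclic averages are exact on an open set of scattering lengths.}

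The number of conditions grows without bound, since $n_\vp^2>(2-2/\sqrt3)f+1$ (Sec.~\ref{poly}).

{\it Many-body ground states.--} Suppose Eq.~(\ref{crit}) holds. By Eq.~(\ref{H}), a nonzero $\Psi_N$ is a ground state if $c_1\ge0$ and all $\kappa_F\ge0$. The condition $c_1\ge0$ is necessary, because the fully polarized state has energy $E_N+c_1Nf(Nf+1)/2$.

If only one $\kappa_F$ is nonzero, it must be positive, provided a singlet $\Phi'$ of $N-4$ particles exists. To see this, define
\begin{equation}
\hat Q_F^\dag=\sum_M(-1)^M\hat A^\dag_{FM}\hat A^\dag_{F,-M},\label{Q}
\end{equation}
which is a nonzero polynomial in creation operators (Sec.~\ref{few}). The singlet $\Phi=\hat Q_F^\dag\Phi'$ obeys $\langle\Phi'|\hat Q_F|\Phi\rangle=\|\Phi\|^2>0$. Hence it is not annihilated by all the $\hat A_{FM}$, and $\langle\Phi|\hat H_F|\Phi\rangle>0$. For $\kappa_F<0$ its energy would lie below $E_N$.

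This settles spin 3, where singlets exist for all $N\ge14$ because there are invariants of degrees 2 and 15. Here $c_1=(g_6-g_4)/11$ and
\begin{align}
11\kappa_0&=11g_0-21g_4+10g_6,\nonumber\\
11\kappa_2&=11g_2-18g_4+7g_6 .
\end{align}
For $N\ge3d_3^2=675$, a nonzero average is an eigenstate in exactly three cases:
\begin{itemize}
\item[(i)] $\kappa_0=\kappa_2=0$, with any $\vp$.
\item[(ii)] $\kappa_2=0$ and channel 0 is empty, as for $(\sqrt2|3\rangle+\sqrt3|{-2}\rangle)/\sqrt5$.
\item[(iii)] $\kappa_0=0$ and channel 2 is empty, as for the octahedral spinor $(|2\rangle+|{-2}\rangle)/\sqrt2$.
\end{itemize}
In each case it is a ground state if and only if $c_1,\kappa_0,\kappa_2\ge0$. The hyperplane $\kappa_2=0$ is the solvable one of Ref.~\cite{VanIsacker2007}. Case (iii) lies outside that family, and channel 2 is empty there because spin 2 contains no octahedral invariant.

Similarly, the icosahedral spin-6 spinor leaves channels 2, 4 and 8 empty. Its average is a ground state when $\kappa_0=\kappa_6=0$ and $c_1,\kappa_2,\kappa_4,\kappa_8\ge0$. When several $\kappa_F$ are nonzero, we do not claim that these sign conditions are necessary.

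{\it Small particle numbers.--} Some threshold in Theorem 1 is needed, although $3d_f^2$ is not optimal. For spin 2 we obtain the sharp value in Sec.~\ref{few}, using the known seniority eigenfunctions. Let $\kappa_0\neq0$. Rescale a noncyclic spinor to unit singlet-pair amplitude, and let $t$ be its cubic invariant, so that $t=\cos3\theta$ for the polar family of Ref.~\cite{JenYip2015}. A nonzero average is then an eigenstate exactly when
\begin{align}
&N=2,3,4,5,7,\quad\text{or}\nonumber\\
&N=6,8,10\ \text{ and }\ t^2=1/3,\quad\text{or}\nonumber\\
&N=9,11,13\ \text{ and }\ t^2=3/5 .\label{list}
\end{align}
The first two lines were found for polar states in Ref.~\cite{JenYip2015}. Thus the spin-2 criterion holds for all $N\ge14$ and has exceptions at $N=13$.

For $f\ge3$, accidental exactness at all couplings already fails at $N=4$. For any fixed $\vp$ with $\Psi_4(\vp)\ne0$, the couplings that make it an eigenstate form a proper linear subspace (Sec.~\ref{few}). For $N=2,3$ there is at most one singlet. This confirms the expectation of Ref.~\cite{JenYip2015} for every spinor that does not vary with the couplings.

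{\it Overlap with exact states.--} One might hope that an inexact average at least converges to an eigenstate. We rule this out in Sec.~\ref{overlap}.

{\bf Theorem 2.} {\it If Eq.~(\ref{crit}) fails, there is a $\delta>0$, depending on $\vp$ and the couplings, with the following property. For all sufficiently large $N$ with $\Psi_N\ne0$, the normalized average has weight at most $1-\delta$ in every eigenspace of $\hat H$.}

Together, the two theorems give a dichotomy. The average is either exact at every $N$ for which it is nonzero, or it stays a finite distance from all eigenstates as $N\to\infty$.

In conclusion, at large particle number an angular-averaged MF state is exact precisely when the interaction is equivalent to $c_0+c_1\f_1\cdot\f_2$ on the channels that the condensate occupies. The polar state of spin 1 and the cyclic state of spin 2 meet this requirement automatically, since they occupy only two channels. For every higher spin it requires fine-tuned scattering lengths.

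\clearpage
\section*{Supplemental Material}

\section{Spinors as polynomials}\label{poly}
We identify $|m\rangle$ with $\binom{2f}{f+m}^{1/2}x^{f+m}$. The spinor space $\mathcal V$ then consists of polynomials of degree at most $2f$, whose roots are the Majorana points \cite{Barnett2006}. A drop in degree counts as a root at infinity. Complex combinations of the spin matrices act as
\begin{equation}
L_q=q\,\partial_x-fq',\qquad \deg q\le2 .
\end{equation}
We write $L_a$ for $q=x^a$, $a=0,1,2$. The group $G$ contains the translations and scalings of $x$.

Pair states are symmetric polynomials in $x,y$, and we set
\[
(t\vee s)(x,y)=t(x)s(y)+t(y)s(x).
\]
For even $k$, the pair states divisible by $(x-y)^k$ form a copy of the pair space of spin $f-k/2$. They are therefore the sum of the channels $F\le2f-k$. In particular,
\begin{equation}
(x-y)^4\ \text{ divides }\ \Delta(x,y).\label{div}
\end{equation}

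Suppose the unmagnetized spinor $\vp$ has a root of multiplicity $\mu\ge f$. Rotating it to $x=0$ leaves only components with $m\ge0$, and $\langle f_z\rangle=0$ gives $\vp\propto|0\rangle$. We call this case {\it axial}. Otherwise all roots have $\mu<f$, and we call $\vp$ {\it stable}.

For stable $\vp$ we have $\dim T=4$. Indeed, rotate so that no root is at infinity. A relation $L_q\vp=c\vp$ makes every root of $\vp$ a root of $q$, and $\vp$ has at least three distinct roots, so $q=0$. The stabilizer $\Gamma$ of $\vp$ in $G\times\mathbb C^*$, where $\mathbb C^*$ acts by scalars, is thus finite. In the axial case it is a finite extension of $\mathbb C^*$. In both cases its representations are completely reducible.

The components of $\vp\otimes\vp$ in channels $2f$ and $2f-2$ are represented by $\vp^2$ and by the Hessian $2f\vp\vp''-(2f-1)\vp'^2$ \cite{GraceYoung}. At a root, the leading coefficient of the Hessian is proportional to $\mu(\mu-2f)\ne0$. Both channels are therefore occupied.

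To bound $n_\vp$, regard $R=\hat P_{F_0}(\vp\otimes\vp)$ as a matrix. It is a nonzero spin-$F_0$ tensor operator on $\mathcal V$, hence a differential operator of order at most $F_0$. Its rank is at least $2f+1-F_0$. On the other hand, $R$ results from applying a polynomial of degree $n_\vp-1$ in $\f_1\cdot\f_2$ to $\vp\otimes\vp$. Products of at most $n_\vp-1$ spin matrices span a space of dimension at most $n_\vp^2$, which bounds the rank from above. Equation (\ref{F0}) now gives $n_\vp^2>(2-2/\sqrt3)f+1$.

\section{Local form of the eigenvalue equation}\label{local}
We consider decompositions
\begin{equation}
\Delta=\vp\vee u+\sum_aL_a\vp\vee v_a,\qquad w\equiv\sum_aL_av_a ,\label{dec}
\end{equation}
with $u,v_a\in\mathcal V$. Let $\vp$ be stable and let $t_i$ be a basis of $T$. Then $\sum t_i\vee s_i=0$ exactly when $s_i=\sum_j\omega_{ij}t_j$ with $\omega$ antisymmetric. This is the only freedom in Eq.~(\ref{dec}). It changes $u$ by an element of $T$, and $w$ by a combination of $L_a\vp$ and $[L_a,L_b]\vp$. Hence $u$ and $w$ are well defined modulo $T$.

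{\bf Lemma 1.} {\it If $N\ge3d_f^2$ and $\Psi_N(\vp)$ is a nonzero eigenstate, then $\Delta$ has the form (\ref{dec}). If $\vp$ is stable, then also}
\begin{equation}
u-\epsilon w\in T,\label{second}
\end{equation}
{\it with $\epsilon=1/(N-1)$.}

Singlets $\Phi$ correspond bijectively to invariants $p(\chi)=\langle\Phi|\chi^N\rangle$ of degree $N$. The equation $\hat{\mathcal K}\Psi_N=E\Psi_N$ says that
\begin{equation}
\ell(p)\equiv\frac12\sum_{m,m'}\Delta_{mm'}\,\partial_m\partial_{m'}p(\vp)-Ep(\vp)=0\label{ell}
\end{equation}
for all such $p$. We first extend this equation to rational invariants, and then choose suitable test functions.

\subsection{Rational invariants}
Let $p_i$ be the generators, with degrees $e_i\le d\equiv d_f$, and let $J=\{i:p_i(\vp)\ne0\}$. This set is nonempty because $\Psi_N\neq0$, and we label so that $1\in J$. We claim that $\ell$ vanishes on every monomial of degree $N$ of the form
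\begin{equation}
p=Y\prod_{i\in J}p_i^{n_i},\qquad n_i\in\mathbb Z,\label{laurent}
\end{equation}
where $Y$ is a product of $j$ generators outside $J$.

For $j\ge3$ this is clear, since $\ell$ has order two. For $j\le2$, the ratio $\ell(p)/\prod p_i(\vp)^{n_i}$ is a polynomial of degree at most $2-j$ in the $n_i$. It vanishes at the nonnegative integer points of the hyperplane
\[
\sum_{i\in J}e_in_i=N',\qquad N'=N-\deg Y\ge3d^2-jd .
\]

This hyperplane contains an integer point, so $N'$ lies in the subgroup of $\mathbb Z_{e_1}$ generated by the $e_i$, $i\in J$. Hence $N'$ is congruent modulo $e_1$ to a sum of fewer than $e_1$ of them. There is thus a nonnegative integer point with
\[
n_1\ge[N'-d(d-1)]/d\ge(2-j)d .
\]
From this point we may make any $2-j$ moves $(n_1,n_i)\to(n_1-e_i,n_i+e_1)$ and remain nonnegative. The points reached in at most $2-j$ moves form a simplicial grid of order $2-j$ in the hyperplane. A polynomial of degree at most $2-j$ that vanishes on this grid vanishes on the whole hyperplane. This proves the claim.

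\subsection{Test functions}
The following construction is the infinitesimal form of the slice theorem \cite{Luna1973}. Let $Z\subset\mathcal V$ be the affine open set on which $p_i\neq0$ for all $i\in J$. The $G$ orbit of an unmagnetized vector is closed \cite{KempfNess}. Consequently $O=\mathbb C^*G\vp$ is closed in $Z$: if $c_kg_k\vp$ converges in $Z$, the values of $p_1$ keep $c_k$ away from $0$ and $\infty$.

The orbit $O$ is smooth, with tangent space $T$ at $\vp$. Let $I$ be its ideal. A $\Gamma$-invariant homogeneous polynomial $\omega$ of degree $j$ on $\mathcal V/T$ defines an invariant section of the $j$th symmetric power of the conormal bundle of $O$. This is an invariant element of $I^j/I^{j+1}$. Lifting it to $I^j$ and averaging over $SU(2)\times U(1)$ gives an invariant regular function $h$ on $Z$, of degree zero, with
\begin{equation}
h(\vp+\chi)=\omega(\chi)+O(|\chi|^{j+1}).
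\end{equation}
Choose an invariant $r$ of degree $N$ with $r(\vp)\ne0$. Then $rh$ is a combination of monomials (\ref{laurent}), so $\ell(rh)=0$.

For $j=2$, this says that $\Delta$ pairs to zero with every $\Gamma$-invariant quadratic form on $\mathcal V/T$. But $\Delta$ is itself $\Gamma$ invariant. By complete reducibility its image in ${\rm Sym}^2(\mathcal V/T)$ vanishes, which is Eq.~(\ref{dec}).

Next, differentiating Euler's identity and the invariance identity for an invariant $p$ of degree $N$ gives, at $\vp$,
\[
\partial_\vp\partial_up=(N-1)\partial_up,\qquad \partial_{L_a\vp}\partial_vp=-\partial_{L_av}p .
\]
For $j=1$ we therefore obtain
\[
0=\ell(rh)=r(\vp)\,\omega\big((N-1)u-w\big).
\]
For stable $\vp$ the class of $(N-1)u-w$ in $\mathcal V/T$ is determined by $\Delta$, so it is $\Gamma$ invariant. All invariant linear forms vanish on it, and hence it is zero. This proves Lemma 1.

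\section{Solution of the local conditions}\label{solve}
{\bf Lemma 2.} {\it Suppose that $\Delta$ has the form (\ref{dec}). If $\vp$ is stable, suppose also that Eq.~(\ref{second}) holds for some $\epsilon\ge0$. Then $\Delta=0$.}

Lemmas 1 and 2 together complete the proof of Theorem 1.

In the axial case, take $\vp=x^f$, so that $T$ is spanned by $x^{f-1},x^f,x^{f+1}$. Since $\Delta$ is homogeneous of degree $2f$, Eq.~(\ref{dec}) makes it $(xy)^{f-1}$ times a quadratic. Equation (\ref{div}) then gives $\Delta=0$.

Now let $\vp$ be stable, and rotate so that its degree is exactly $2f$. With $B(x,y)=\sum_ax^av_a(y)$, Eq.~(\ref{dec}) reads
\begin{align}
\Delta&=\vp(x)u(y)+\vp'(x)B-f\vp(x)\partial_xB+(x\leftrightarrow y),\nonumber\\
w&=(\partial_yB-f\partial_xB)|_{y=x}.\label{B}
\end{align}
The freedom in the decomposition is generated by two operations:
\begin{align}
&B\to B-q(x)\vp(y),\qquad u\to u+L_q\vp,\label{g1}\\
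&B\to B+q_1(x)L_{q_2}\vp(y)-q_2(x)L_{q_1}\vp(y),\label{g2}
\end{align}
where $q,q_1,q_2$ have degree at most two. They change $B(x,x)$ by $-q\vp$ and $-f(q_1q_2'-q_2q_1')\vp$, respectively.

\subsection{Behavior at a root}
We show that $\vp$ divides $B(x,x)$. This property does not depend on the decomposition, so we may choose a different one at each root. Translate a root of multiplicity $\mu$ to $x=0$. A basis of $T$ is
\begin{align*}
&t_1=\vp',\qquad t_2=\vp,\qquad t_3=L_2\vp,\\
&t_4=L_1\vp+(f-\mu)\vp-cL_2\vp .
\end{align*}
The orders of vanishing of the first three are $o_1=\mu-1$, $o_2=\mu$ and $o_3=\mu+1$. We choose $c$ so that $o_4\ge\mu+2$.

Write $\Delta=\sum t_i\vee s_i$, and let $m_i$ be the order of $s_i$. Using the antisymmetric freedom successively for $i=4,3,2$, we arrange that $s_i$ has no term $x^{o_j}$ with $j<i$. The leading monomials $x^{o_i}\vee x^{m_i}$ of the nonzero summands are then distinct and cannot cancel.

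The projectors $\hat P_F$ commute with translations and preserve total degree. Hence $\Delta$ has no terms of total degree below $2\mu$, and
\[
m_1\ge\mu+1,\qquad m_2\ge\mu,\qquad m_3\ge\mu-1 .
\]
In the notation of Eq.~(\ref{dec}),
\[
u=s_2+(f-\mu)s_4,\quad v_0=s_1,\quad v_1=s_4,\quad v_2=s_3-cs_4 .
\]
Suppose $m_4\le\mu-2$. The coefficient of $x^{m_4}$ in $u-\epsilon w$ is then the leading coefficient of $s_4$ times
\[
(f-\mu)+\epsilon(f-m_4)>0 .
\]
This contradicts Eq.~(\ref{second}), since all elements of $T$ have order at least $\mu-1$. Thus $m_4\ge\mu-1$, and $B(x,x)=v_0+xv_1+x^2v_2$ has order at least $\mu$, as required.

\subsection{Reduction to a differential equation}
The quotient $B(x,x)/\vp(x)$ has degree at most two, so by (\ref{g1}) we can set $B(x,x)=0$. Then
\[
B=(x-y)\alpha(y)+(x-y)^2\gamma(y).
\]
Equations (\ref{div}) and (\ref{B}) at $x=y$ give $u=f\alpha$ and $w=-(f+1)\alpha$. Condition (\ref{second}) becomes
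\[
[f+\epsilon(f+1)]\,\alpha\in T ,
\]
so $\alpha=\lambda\vp+L_k\vp$ for a constant $\lambda$ and a polynomial $k$ of degree at most two.

Applying (\ref{g2}), and restoring $B(x,x)=0$ by (\ref{g1}), changes $\alpha=u/f$ by $-L_q\vp$ with $q=q_1q_2'-q_2q_1'$. Such $q$ span all polynomials of degree at most two. We may therefore take $\alpha=\lambda\vp$.

Write $\gamma=\lambda\vp'/(2f)+\beta$. Since $B(0,y)=y(y\gamma-\lambda\vp)$ has degree at most $2f$, we have $\deg\beta\le2f-2$. With $z=x-y$, Eq.~(\ref{B}) becomes
\begin{align}
\Delta={}&2\lambda z\,[\vp'(x)\vp(y)-\vp(x)\vp'(y)]+\frac{\lambda}{f}z^2\vp'(x)\vp'(y)\nonumber\\
&+[z^2\vp'(x)-2fz\vp(x)]\,\beta(y)\nonumber\\
&+[z^2\vp'(y)+2fz\vp(y)]\,\beta(x).\label{final}
\end{align}
By Eq.~(\ref{div}), the $z^2$ term of its expansion about $x=y$ vanishes. Dividing that term by $2\vp^2$, and setting $\rho=\beta/\vp$ and $\sigma=\vp'/\vp$, we find
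\begin{equation}
f\rho'+\sigma\rho+\lambda\Big(\sigma'+\frac{\sigma^2}{2f}\Big)=0 .\label{ode}
\end{equation}

\subsection{Sum of residues}
At a root of multiplicity $\mu$, $\sigma$ has a simple pole with residue $\mu$. A pole of $\rho$ of order $j\ge2$ would produce in Eq.~(\ref{ode}) an uncancelled pole of order $j+1$, with coefficient proportional to $\mu-jf\ne0$. So the poles of $\rho$ are at most simple. The double pole of Eq.~(\ref{ode}) gives
\begin{equation}
{\rm Res}\,\rho=-\lambda\,\frac{\mu(2f-\mu)}{2f(f-\mu)} .
\end{equation}
The fraction is positive at every root. Since $\rho=O(x^{-2})$ at infinity, the residues sum to zero, and hence $\lambda=0$. Then $\rho$ has no poles and decays at infinity, so $\beta=0$. Equation (\ref{final}) gives $\Delta=0$, which proves Lemma 2.

\section{Angular averages for few particles}\label{few}
\subsection{Spin 2}
Let $\hat\Theta=\sum_m(-1)^m\hat a_m\hat a_{-m}$, so that $\hat H_0\propto\hat\Theta^\dag\hat\Theta$. There is one singlet of seniority $3l$ for each $l\ge0$ with $l\equiv N\pmod 2$ and $3l\le N$. The corresponding eigenvalues $(N-3l)(N+3l+3)$ of $\hat\Theta^\dag\hat\Theta$ are distinct \cite{Koashi2000,Uchino2008}.

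The invariant of such a singlet is a power of the quadratic invariant times a harmonic invariant of degree $3l$. On the real unit sphere, harmonicity reads
\[
(\sin3\theta)^{-1}\partial_\theta(\sin3\theta\,\partial_\theta p)=-9l(l+1)p .
\]
Its polynomial solution is the Legendre polynomial $P_l(\cos3\theta)$ \cite{Bes1959}. By analytic continuation, the amplitude of $\Psi_N$ on this singlet is a nonzero multiple of $P_l(t)$ for every complex spinor of unit pair amplitude.

The average is an eigenstate exactly when only one of these amplitudes is nonzero. For even $N$ we have $P_0=1$, while $P_2$ vanishes only at $t^2=1/3$, where $P_4\ne0$. For odd $N$ a nonzero average needs $P_1=t\ne0$. Then $P_3$ vanishes only at $t^2=3/5$, where $P_5\ne0$. This gives the list (\ref{list}).

\subsection{$N=4$}
Define $\hat\Theta$ in the same way for any $f$. For a four-particle singlet $\Phi$, the states $\hat A_{FM}\Phi$ form the unique two-particle multiplet of spin $F$, or vanish. On these singlets $\hat H_F$ is therefore a nonnegative multiple of $|Q_F\rangle\langle Q_F|$, where $|Q_F\rangle$ is created from the vacuum by Eq.~(\ref{Q}). The $|Q_F\rangle$ span the singlet space, since $\sum_F\hat H_F=6$.

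We have $|Q_0\rangle\propto(\hat\Theta^\dag)^2|{\rm vac}\rangle$. Applying $\hat A_{FM}$ to it gives a nonzero multiple of $\hat A^\dag_{F,-M}|{\rm vac}\rangle$. Thus $\hat H_F|Q_0\rangle\ne0$, and $\langle Q_F|Q_0\rangle\neq0$ for every $F$.

Suppose a singlet $\Phi$ is an eigenvector of all the $\hat H_F$. Some $\hat H_F\Phi$ is nonzero, so $\Phi\propto|Q_F\rangle$. Then $\hat H_0\Phi\ne0$, so $\Phi\propto|Q_0\rangle$. Now every $\hat H_{F'}\Phi$ is nonzero, so all $|Q_{F'}\rangle$ are parallel and the singlet space has dimension one.

By Hermite reciprocity \cite{GraceYoung}, this dimension is the number of nonnegative solutions of $2i+3j=2f$, namely $\lfloor f/3\rfloor+1$. No common eigenvector therefore exists for $f\ge3$. The couplings for which a fixed singlet is an eigenvector form a linear subspace, which is thus proper.

\section{Overlap in the large-$N$ limit}\label{overlap}
We prove Theorem 2. The estimates are a form of the narrow-overlap expansion of angular-momentum projection \cite{RingSchuck}.

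Let $c(U)=\langle\vp|U|\vp\rangle$, and let $\Gamma_0$ be the group of rotations with $|c|=1$. On $\Gamma_0$, $c$ is a character. A nonzero $\Psi_N$ requires $c^N=1$ on $\Gamma_0$, and we consider only such $N$.

Near $\Gamma_0$ write $U=e^{-i\xi\cdot\f}k$, with $k\in\Gamma_0$ and $\xi$ orthogonal to the Lie algebra of $\Gamma_0$. Because $\langle\f\rangle=0$,
\[
c(U)=c(k)\exp\big[-\tfrac12\xi\cdot M\xi+O(|\xi|^3)\big],
\]
and $M$ is positive definite on these $\xi$. Laplace's method gives
\begin{equation}
X_N\equiv\|\Psi_N\|^2=\int dU\,c(U)^N=[C+o(1)]N^{-s/2},
\end{equation}
with $C>0$. Here $s=3$ for stable and $s=2$ for axial spinors. For fixed $j$ and $l$, the integral of $|\xi|^j|c|^{N-l}$ is $O(N^{-j/2}X_N)$, and the rest of the group contributes an exponentially small amount.

For $Y\in{\rm Sym}^j(\vp^\perp)$, let $|Y\rangle$ be the state of norm $\|Y\|$ with $j$ excited particles in $Y$ and all others in $\vp$. A matrix element $\langle Y'|U|Y\rangle$ is a finite sum over partial pairings of the excited particles of the bra with those of the ket. An unpaired particle in state $y$ contributes $O(\sqrt N)$ times $\langle y|U|\vp\rangle$ or $\langle\vp|U|y\rangle$. These overlaps are $O(|\xi|)$. The first is $O(|\xi|^2)$ if $y\in T^\perp$. The condensate contributes $c^{N-O(1)}$. Integrating over $U$, we obtain
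\begin{equation}
\|\hat\Pi|Y\rangle\|^2\le C_jX_N\|Y\|^2 .\label{upper}
\end{equation}

If $Y'\in{\rm Sym}^j(T^\perp)$ with $j\ge1$, every term with an unpaired particle in the bra integrates to $o(X_N)$. For $Y$ of the same order $j$, satisfying $k^{\otimes j}Y=c(k)^jY$ on $\Gamma_0$, this leaves
\begin{align}
\langle Y'|\hat\Pi|Y\rangle&=X_N[\langle Y'|Y\rangle+o(1)],\nonumber\\
\langle Y'|\hat\Pi|\vp^N\rangle&=o(X_N).\label{lower}
\end{align}

Now decompose
\[
\Delta=e\,\vp\otimes\vp+\vp\vee\eta+D,
\]
with $\eta\in\vp^\perp$ and $D\in{\rm Sym}^2(\vp^\perp)$. Let $\eta_\perp$ and $D_\perp$ be their projections onto $T^\perp$ and ${\rm Sym}^2(T^\perp)$. All four have the $\Gamma_0$ covariance required in Eq.~(\ref{lower}).

The pair interaction is Hermitian and commutes with the spin of the pair, so $\langle\vp\vee f_a\vp|\Delta\rangle=2\langle f_a\vp|\eta\rangle$ is real. Since $M$ is real, $\eta=\eta_\perp+\zeta\cdot\f\vp$ with a real vector $\zeta$. Define
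\[
\hat{\mathcal K}'=\hat{\mathcal K}-\tfrac12eN(N-1)-(N-1)\zeta\cdot\hat{\mathbf S}.
\]
The last term is removed by $\hat\Pi$, and
\begin{equation}
\hat{\mathcal K}'|\vp^N\rangle=(N-1)\sqrt N\,|\eta_\perp\rangle+\sqrt{N(N-1)/2}\;|D\rangle .\label{Kphi}
\end{equation}
On states with at most two excited particles, counting condensate operators gives
\begin{equation}
\hat{\mathcal K}'=(N-1)[\hat a^\dag(\eta_\perp)\hat a(\vp)+{\rm h.c.}]+O(N).\label{count}
\end{equation}
This operator excites at most two more particles.

If $\eta_\perp\ne0$, set $\nu=3/2$ and $Y=\eta_\perp$. Otherwise set $\nu=1$ and $Y=D_\perp$. In the second case $Y\ne0$ as well. If it vanished, $\Delta$ would have the form (\ref{dec}) with $u\in T$, and Lemma 2 with $\epsilon=0$ would give $\Delta=0$, contrary to assumption.

Let
\begin{gather*}
\hat{\mathcal A}=N^{-\nu}[\hat{\mathcal K}-\tfrac12eN(N-1)],\\
\psi=\Psi_N/\sqrt{X_N},\qquad \psi'=\hat\Pi|Y\rangle/\sqrt{X_N}.
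\end{gather*}
On singlets, $\hat{\mathcal A}$ and $\hat H$ have the same eigenspaces. Moreover,
\[
\hat{\mathcal A}^j\psi=\hat\Pi(N^{-\nu}\hat{\mathcal K}')^j|\vp^N\rangle/\sqrt{X_N}.
\]
By Eqs.~(\ref{upper}), (\ref{Kphi}) and (\ref{count}), the norms of $\psi'$, $\hat{\mathcal A}\psi$ and $\hat{\mathcal A}^2\psi$ are bounded in $N$. By Eqs.~(\ref{upper})--(\ref{Kphi}), $\langle\psi'|\psi\rangle\to0$, while $\langle\psi'|\hat{\mathcal A}\psi\rangle$ tends to $\|Y\|^2$ in the first case and to $\|Y\|^2/\sqrt2$ in the second.

Suppose $\psi$ has weight $1-\delta_N\ge1/2$ in the eigenspace $\hat{\mathcal A}=a$. Then $a^2\le2\|\hat{\mathcal A}\psi\|^2$ is bounded. Pairing with $\psi'$ shows that $\|(\hat{\mathcal A}-a)\psi\|\ge c'>0$ for large $N$. The Cauchy-Schwarz inequality gives
\[
c'^2\le\|(\hat{\mathcal A}-a)\psi\|^2\le\sqrt{\delta_N}\,\|(\hat{\mathcal A}-a)^2\psi\|\le C'\sqrt{\delta_N}.
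\]
Thus $\delta_N$ is bounded below by a positive constant, which proves Theorem 2.

\end{document}
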